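\documentclass[onecolumn,draftcls,letter]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\hY}{\hat{Y}}
\newcommand{\hR}{\hat{R}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\Xvec}{\mathbf{X}}
\newcommand{\Yvec}{\mathbf{Y}}
\newcommand{\Avec}{\mathbf{A}}
\newcommand{\hYvec}{\hat{\mathbf{Y}}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\Pe}{P_e^{(n)}}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{A Single-Block Proof of the Time-Sharing Estimate-and-Forward Rate for Multiple Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\it\noindent
We give a short proof of the theorem of Dabora and Servetto on the rate of estimate-and-forward (EAF) with time-sharing over the general channel with $N$ relays. Each relay erases its observations on a fixed schedule, and draws every transmitted symbol from a random table indexed by all that it has kept so far. The destination makes one maximum-likelihood decision. We first bound the error probability of such codes, using the fact that a wrong guess of a relay's history can never become right again. We then obtain the theorem from the chain rule. The proof is self-contained, and uses no block Markov coding, quantization codebooks, binning or typical sequences. It also removes a restriction on the two orderings of the relays, and gives an error probability that is exponentially small in the total number of channel uses.
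\end{abstract}

\section{Introduction}

In the relay channel of van der Meulen \cite{Meulen}, a source with channel input $X$ sends a message to a destination that observes $Y$. A third terminal observes $Y_1$, and assists by choosing an input $X_1$ as a function of its past observations. This paper concerns the version with $N$ assisting terminals, none of which decodes the message.

\subsection{Relaying Strategies}

The basic strategy of this kind is estimate-and-forward (EAF), also called compress-and-forward, in which the relay describes its observation to the destination. We recall its rate as background.

\begin{theorem}
\it (\cite[theorem 6]{CEG}) For one relay and any distribution $p(x)p(x_1)p(y,y_1|x,x_1)p(\hat{y}_1|x_1,y_1)$ on finite alphabets, the rate $I(X;Y,\hY_1|X_1)$ is achievable provided that $I(Y_1;\hY_1|X_1,Y)\le I(X_1;Y)$.
\end{theorem}

With several relays the single constraint turns into a large family of constraints \cite{KGG}. Dabora and Servetto \cite{DS} avoided this by \emph{time-sharing}: the description $\hY_i$ of relay $i$ equals its observation $Y_i$ with probability $q_i$, and is an erasure otherwise. They found explicit values of the $q_i$ that are always feasible, and hence a rate for any number of relays with no auxiliary random variables left to optimize. This result, \cite[theorem 3]{DS}, is the one we prove. The Gaussian and broadcast scenarios of \cite{DS} are separate problems and are not treated here.

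\subsection{Related Work}

The proof in \cite{DS} runs the block Markov scheme of \cite{CEG} at every relay. In each block the destination recovers $N$ bin indices, then $N$ quantized sequences, and then the message.

The theorem can also be deduced from later and more general results. The closest to our work is noisy network coding, due to Lim, Kim, El Gamal and Chung \cite{NNC}, which dispenses with binning and decodes all blocks together. Related rates are obtained with block-by-block decoding in \cite{YA,WX,HK,Ponniah}. All of these proofs divide time into many long blocks, and analyze the code with typical sequences. General frameworks for such arguments are given by Lee and Chung \cite{LC} and, without typicality, by Liu and Li \cite{LL}. Both are formulated for acyclic networks, so a block structure must still be supplied to treat causal relays. Error exponents for block Markov relaying with one relay were derived by Tan \cite{Tan}.

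The ingredients of our code are known. Random mappings at the relays come from network coding \cite{ACLY} and from quantize-map-and-forward \cite{ADT}, where they act on long blocks and cycles are handled by unfolding the network in time. Hashing an unquantized observation is the hash-and-forward scheme of Cover and Kim \cite{CK}. Sorting competing sequences by the time at which they leave the true one is the classical way to analyze tree codes, and was applied to separately encoded sources by Chang, Draper and Sahai \cite{CDS}. The averaging step is Gallager's \cite{Gallager}.

\subsection{Main Contributions}

The contribution is a method of proof, in two steps:
\begin{itemize}
\item We show that if each relay remembers its whole past, then random relay mappings can act one symbol at a time and can be analyzed by a single application of Markov's inequality (proposition \ref{prop:tree}). The resulting rate is the case $\hY_i=Y_i$ of \cite[theorem 1]{NNC}, and is not new. We have not found this proof of it in the literature.
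\item We place the erasures inside the channel and reveal their positions to the destination, so that no quantizer is needed. The theorem of \cite{DS} then follows from one chain of information inequalities (theorem \ref{thm:main}).
\end{itemize}
No coding theorem is quoted in either step.

Section \ref{sec:tree} contains the definitions and the coding argument. Section \ref{sec:ts} states and proves the time-sharing theorem, and compares the proof with earlier ones. Section \ref{sec:conclusions} concludes.

\section{Random Tree Codes at the Relays}
\label{sec:tree}

\subsection{Definitions}

Let $\mN=\{1,\dots,N\}$. For $G\subseteq\mN$ we write $X_G=(X_i)_{i\in G}$ and $Y_G=(Y_i)_{i\in G}$, and we set $\Xvec=X_\mN$ and $\Yvec=Y_\mN$. These vectors do not include the source input $X$ or the destination output $Y$. Time is shown in parentheses, and $Y_i^t=(Y_i(1),\dots,Y_i(t))$, with $Y_i^0$ the empty string. Logarithms are to base $2$. Alphabets are finite, as the proof in \cite{DS} requires; the appendix covers countable ones.

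\begin{definition}
A \emph{memoryless channel with $N$ relays} is a transition law $p(y,\yvec|x,\xvec)$. At each time the outputs are drawn from this law given the current inputs, independently of the message, the code and the past.
\end{definition}

\begin{definition}
An \emph{$(M,n)$ code} consists of source mappings $f_t:\{1,\dots,M\}\to\mX$ and relay mappings $f_{i,t}:\mY_i^{t-1}\to\mX_i$, for $1\le t\le n$ and $i\in\mN$, together with a decoder $g:\mY^n\to\{1,\dots,M\}$. For a uniformly distributed message $W$, the inputs are
\[
X(t)=f_t(W),\qquad X_i(t)=f_{i,t}(Y_i^{t-1}),
\]
and the \emph{error probability} is $\Pe=\Pr(g(Y^n)\ne W)$.
\end{definition}

\begin{definition}
A rate $R$ is \emph{achievable} if there are $(M_n,n)$ codes with $\liminf_n\frac1n\log M_n\ge R$ and $\Pe\to0$.
\end{definition}

By a diagonal argument the set of achievable rates is closed. It is therefore enough to treat positive rates strictly below a stated bound, as is also done in \cite{DS}.

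Throughout, we fix independent inputs. Single-letter information quantities, and conditional laws such as $p(y,y_{G'}|x_G)$, refer to the distribution
\begin{equation}
\label{eq:joint}
p(x)p(x_1)\cdots p(x_N)\,p(y,\yvec|x,\xvec).
\end{equation}

\subsection{An Achievable Rate without Quantization}

\begin{proposition}
\label{prop:tree}
\it For $G\subseteq\mN$ let
\[
R_G=H(Y,Y_G|X_G)-H(Y,\Yvec|X,\Xvec).
\]
Every rate $R\le\min_G R_G$ is achievable. If $0<R<\min_G R_G$, there are $(\lceil2^{nR}\rceil,n)$ codes for which $\Pe$ decays exponentially in $n$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:tree}}

\subsubsection{Overview of Coding Strategy}
The destination scores a message by summing over all guesses of what the relays observed. While the guess for a relay is correct, it reproduces that relay's true inputs. After its first mistake it produces independent random inputs forever. The bound $R_G$ governs the times at which the guesses are still correct exactly for the relays in $G$. This set can only shrink, so it changes at most $N$ times.

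\subsubsection{Code Construction at the Source and the Relays}
Let $0<R<\min_G R_G$ and $M=\lceil2^{nR}\rceil$. Draw all entries of all the mappings independently: $f_t(w)$ from $p(x)$ for every message $w$, and $f_{i,t}(u)$ from $p(x_i)$ for every string $u\in\mY_i^{t-1}$.

\subsubsection{Decoding at the Destination}
A \emph{guess} is an array $\uvec=(u_1^n,\dots,u_N^n)$ with $u_i^n\in\mY_i^n$. Let
\[
L(w,\uvec)=\prod_{t=1}^n p\Big(Y(t),\uvec(t)\,\Big|\,f_t(w),f_{1,t}(u_1^{t-1}),\dots,f_{N,t}(u_N^{t-1})\Big),
\qquad L(w)=\sum_{\uvec}L(w,\uvec).
\]
The destination outputs a message that maximizes the likelihood $L(w)$. We count ties as errors, and by symmetry we assume $W=1$.

\subsubsection{The Law of the Transmission}
Let $\Gamma$ be the record of all channel inputs and outputs at times $1,\dots,n$. The probability of a given code $f$ together with a given record is
\[
\Pr(f)\prod_{t=1}^n \mathbf{1}\big\{f_t(1)=x(t),\ f_{i,t}(y_i^{t-1})=x_i(t)\ \text{for all } i\big\}\;
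p\big(y(t),\yvec(t)\,\big|\,x(t),\xvec(t)\big).
\]
For a fixed record, the indicators prescribe one entry of each mapping, which we call \emph{used}, and involve no other entry. Summing over $f$ gives (a) below, and dividing by that sum gives (b):
\begin{itemize}
\item[(a)] The $n$ letters of $\Gamma$ are i.i.d.\ with law \eqref{eq:joint}.
\item[(b)] Given $\Gamma$, the unused entries are independent and keep their original distributions.
\end{itemize}

\subsubsection{The Likelihood of a Wrong Message}
Condition on $\Gamma$. To a guess $\uvec$ attach the sets $G_t=\{i:u_i^t=Y_i^t\}$. They form a \emph{chain}, by which we mean a sequence
\[
\mN=G_0\supseteq G_1\supseteq\dots\supseteq G_n.
\]
The $t$-th factor of $L(2,\uvec)$ reads the used entry $X_i(t)$ for each $i\in G_{t-1}$. It reads unused entries for the source and for the other relays. Different factors read different mappings. Hence, by (b) and the product form of \eqref{eq:joint},
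\[
E\big[L(2,\uvec)\,\big|\,\Gamma\big]=\prod_{t=1}^n p\big(Y(t),\uvec(t)\,\big|\,X_{G_{t-1}}(t)\big).
\]
Every guess with a given chain satisfies $u_i(t)=Y_i(t)$ for $i\in G_t$. Summing over all values of the remaining coordinates, and then over chains, we obtain
\begin{equation}
\label{eq:wrong}
E\big[L(2)\,\big|\,\Gamma\big]\le\sum_{\text{chains}}\ \prod_{t=1}^n p\big(Y(t),Y_{G_t}(t)\,\big|\,X_{G_{t-1}}(t)\big).
\end{equation}
The same bound holds for every wrong message.

\subsubsection{Bounding the Probability of Error}
The correct guess alone gives $L(1)\ge\prod_t p(Y(t),\Yvec(t)|X(t),\Xvec(t))$, and this product is a positive function of $\Gamma$. An error requires $\sum_{w\ne1}L(w)$ to be at least as large as this product. For $G'\subseteq G$ put
\[
\Lambda(G,G')=2^R\,\frac{p(Y,Y_{G'}|X_G)}{p(Y,\Yvec|X,\Xvec)},
\]
and let $\Lambda_t(G,G')$ be its value on the $t$-th letter of $\Gamma$. Since $M-1\le2^{nR}$, Markov's inequality and \eqref{eq:wrong} give
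\begin{equation}
\label{eq:markov}
\Pr(\text{error}\,|\,\Gamma)\le\min\bigg\{1,\ \sum_{\text{chains}}\ \prod_{t=1}^n\Lambda_t(G_{t-1},G_t)\bigg\}.
\end{equation}
For $a_j\ge0$ and $0<\rho\le1$ we have $\min\{1,\sum_j a_j\}\le\sum_j a_j^\rho$, because either some $a_j\ge1$ or $a_j\le a_j^\rho$ for all $j$. Averaging \eqref{eq:markov} and using (a),
\begin{equation}
\label{eq:gallager}
\Pr(\text{error})\le\sum_{\text{chains}}\ \prod_{t=1}^n E\big[\Lambda(G_{t-1},G_t)^\rho\big].
\end{equation}

Each $\Lambda(G,G')$ takes finitely many values, all positive, and
\[
E\big[\log\Lambda(G,G)\big]=R-R_G<0.
\]
Thus $E[\Lambda(G,G)^\rho]$ equals $1$ at $\rho=0$ and has a negative derivative there. Fix $\rho\in(0,1]$ so small that $\theta=\max_G E[\Lambda(G,G)^\rho]<1$, and let $c\ge1$ be an upper bound on all the numbers $E[\Lambda(G,G')^\rho]$.

A chain is determined by the time, if any, at which each relay leaves it. There are therefore $(n+1)^N$ chains, and each has $G_t\ne G_{t-1}$ for at most $N$ values of $t$. So \eqref{eq:gallager} yields
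\[
\Pr(\text{error})\le(n+1)^N c^N\theta^{\,n-N},
\]
which decays exponentially. For each $n$, some code does at least as well as this average. \tend

\section{The Time-Sharing Rate for Multiple Relays}
\label{sec:ts}

\subsection{A General Achievable Rate}

Fix two orderings of the relays. Let $Z_i$ be any set of relays that precede $i$ in the first ordering, and let $T_i$ be any set of relays that precede $i$ in the second. Given numbers $q_j\in[0,1]$, define
\[
P_T(S)=\prod_{j\in S}q_j\prod_{j\in T\setminus S}(1-q_j),\qquad S\subseteq T\subseteq\mN.
\]

\begin{theorem}
\label{thm:main}
\it (\cite[theorem 3]{DS}) Consider a memoryless channel with $N$ relays and a distribution of the form \eqref{eq:joint}. Define, recursively along the second ordering,
\begin{align}
D_i&=H(Y_i|\Xvec,Y)-\sum_{\varnothing\ne S\subseteq T_i}P_{T_i}(S)\,I(Y_i;Y_S|\Xvec,Y),\nonumber\\
q_i&=\min\left\{1,\ \frac{I(X_i;Y|X_{Z_i})}{D_i}\right\},
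\label{eq:q}
\end{align}
where $q_i\in[0,1]$ is arbitrary if $D_i=0$. Then every rate $R$ with
\begin{equation}
\label{eq:rate}
R\le I(X;Y|\Xvec)+\sum_{\varnothing\ne S\subseteq\mN}P_\mN(S)\,I(X;Y_S|\Xvec,Y)
\end{equation}
is achievable.
\end{theorem}

In \cite{DS} subsets are indexed by binary expansions of integers, and $X_{Z_i}$ and $\hY_{T_i}$ are denoted by $\tilde{\mathbf{Z}}_i$ and $\tilde{\mathbf{T}}_i$. There the orderings are decoding orders, the sets consist of all the predecessors, and $T_i\subseteq Z_i$ is required. We do not need this requirement. The choice $Z_i=T_i=\varnothing$ gives \cite[corollary 2]{DS}, and $N=1$ gives \cite[corollary 1]{DS}.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Placing the Erasures in the Channel}
Let $\Avec=(A_1,\dots,A_N)$ be bits with $\Pr(A_i=1)=q_i$, independent of each other and of $(X,\Xvec,Y,\Yvec)$. Set
\[
V=(Y,\Avec),\qquad
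\hY_i=\begin{cases}Y_i,&A_i=1,\\ \Omega\notin\mY_i,&A_i=0.\end{cases}
\]
Drawing $\Avec$ afresh at each time defines a new memoryless channel. It has the same inputs as before, relay outputs $\hY_i$, and destination output $V$.

The error probability of a code for the new channel is an average over the schedule $\Avec^n$, so some fixed schedule does at least as well. Once the schedule is fixed, relay $i$ can compute $\hY_i$ from $Y_i$ and the destination can compute $V$ from $Y$. We then have a code for the original channel. Applying proposition \ref{prop:tree} to the new channel, we find that $\min_G\hR_G$ is achievable on the original one, where
\[
\hR_G=H(V,\hY_G|X_G)-H(V,\hYvec|X,\Xvec).
\]

\subsubsection{Evaluating the Rate}
Conditioning on the value of $\Avec$ gives
\[
\hR_\mN=I(X;V,\hYvec|\Xvec)=\sum_{S\subseteq\mN}P_\mN(S)\,I(X;Y,Y_S|\Xvec),
\]
which is the right-hand side of \eqref{eq:rate}. Since the weights $P_{T_i}(S)$ sum to one, we have $D_i=\sum_{S\subseteq T_i}P_{T_i}(S)H(Y_i|\Xvec,Y,Y_S)\ge0$. Conditioning on $\Avec$ again, and using \eqref{eq:q},
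\begin{equation}
\label{eq:single}
H(\hY_i|\Xvec,V,\hY_{T_i})=q_iD_i\le I(X_i;Y|X_{Z_i}).
\end{equation}

\subsubsection{Combining the Bounds}
It remains to show that $\hR_G\ge\hR_\mN$ for every $G$. With $S=\mN\setminus G$,
\begin{align*}
\hR_G-\hR_\mN&=H(V,\hY_G|X_G)-H(V,\hYvec|\Xvec)\\
&=I(X_S;V,\hY_G|X_G)-H(\hY_S|\Xvec,V,\hY_G).
\end{align*}
This is nonnegative, because
\[
H(\hY_S|\Xvec,V,\hY_G)\le\sum_{i\in S}H(\hY_i|\Xvec,V,\hY_{T_i})
\le\sum_{i\in S}I(X_i;Y|X_{Z_i})\le I(X_S;Y|X_G),
\]
and $Y$ is a component of $V$. The three inequalities are justified as follows.
\begin{itemize}
\item For the first, apply the chain rule along the second ordering. Every member of $T_i$ is in $G$ or is an earlier member of $S$, and removing conditioning cannot decrease entropy.
\item The second is \eqref{eq:single}.
\item For the third, expand $I(X_S;Y|X_G)$ along the first ordering. The term of relay $i$ is $I(X_i;Y|X_B)$ for a set $B\supseteq Z_i$ with $i\notin B$. As the inputs are independent, this term equals $I(X_i;Y,X_B)$, which is at least $I(X_i;Y|X_{Z_i})$. \tend
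\end{itemize}

\subsection{Discussion}

We compare the argument with the block Markov proof of \cite{DS} and with the proof of noisy network coding in \cite{NNC}.
\begin{itemize}
\item \emph{There are no blocks.} In \cite{NNC} a relay's codeword depends only on its description of the preceding block. A wrong guess can then rejoin the true sequence, so the number of patterns of agreement is exponential in the number of blocks. Long blocks make this number harmless, at the price of a double limit. Here there are only $(n+1)^N$ patterns, so a single symbol can take the place of a block.

\item \emph{There are no auxiliary codebooks or rates.} Both earlier proofs need a covering argument, and must show that the separately quantized sequences are jointly typical with the other signals. They then eliminate the quantization rates, and in \cite{DS} the bin rates as well. Here the signals are exactly i.i.d.\ by (a), the only rate is $R$, and the only error event is that a wrong message wins.

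\item \emph{There is no successive decoding.} The two orderings play no part in the code once the $q_i$ are chosen. The destination is not required to recover any $\hY_i$, so equality in \eqref{eq:single} is harmless and the $q_i$ need not be perturbed.
\end{itemize}
The proof applies to any $q_i\in[0,1]$ that satisfy \eqref{eq:single}. Fixing the schedule does not increase the error probability, so the exponential decay in proposition \ref{prop:tree} holds at every positive rate strictly below \eqref{eq:rate}.

The simplification uses the fact that, given the schedule, $\hY_i$ is a function of $Y_i$. We do not claim to reprove the results of \cite{CEG,NNC} for general test channels $p(\hat{y}_i|x_i,y_i)$. As in those works, the codes are not computationally efficient.

\section{Conclusions}
\label{sec:conclusions}

We proved the multiple-relay theorem of \cite{DS} with one random code and one decoding decision. Relays that remember their whole past reduce the error analysis to a sum over polynomially many chains of sets. The explicit time-sharing fractions enter only at the end, where the chain rule shows that the smallest of the $2^N$ rate bounds is the claimed rate.

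\appendix[Countable Alphabets]

The achievability claims of proposition \ref{prop:tree} and theorem \ref{thm:main} also hold for countable alphabets if $H(Y,\Yvec)<\infty$. Reading $\Pr(f)$ as a product measure, the derivation of \eqref{eq:markov} is unchanged, and so is the proof of theorem \ref{thm:main}. Only the averaging of \eqref{eq:markov} must be replaced.

By (a), we may regard the letters of $\Gamma$ as the first $n$ terms of one infinite i.i.d.\ sequence. Each $\log\Lambda(G,G')$ is integrable. By the strong law of large numbers, almost surely
\[
\sum_{t\in J}\log\Lambda_t(G,G')=|J|\,E\big[\log\Lambda(G,G')\big]+o(n),
\]
uniformly over the intervals $J\subseteq\{1,\dots,n\}$. A chain divides the time axis into at most $N$ single steps at which it changes, and at most $N+1$ intervals on which it is constant. Hence every product in \eqref{eq:markov} is at most $2^{-n(\min_G R_G-R)+o(n)}$, uniformly over the $(n+1)^N$ chains. The right-hand side of \eqref{eq:markov} therefore tends to zero almost surely, and by bounded convergence so does its mean.

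\begin{thebibliography}{10}

\bibitem{Meulen}
E.~C. van der Meulen.
\newblock ``Three-Terminal Communication Channels''.
\newblock {\em Adv. Appl. Probab.}, 3:120--154, 1971.

\bibitem{CEG}
T.~M. Cover and A.~El Gamal.
\newblock ``Capacity Theorems for the Relay Channel''.
\newblock {\em IEEE Trans. Inform. Theory}, 25(5):572--584, 1979.

\bibitem{KGG}
G.~Kramer, M.~Gastpar and P.~Gupta.
\newblock ``Cooperative Strategies and Capacity Theorems for Relay Networks''.
\newblock {\em IEEE Trans. Inform. Theory}, 51(9):3037--3063, 2005.

\bibitem{DS}
R.~Dabora and S.~D. Servetto.
\newblock ``On the Role of Estimate-and-Forward with Time-Sharing in Cooperative Communication''.
\newblock arXiv:cs/0605135. Theorem numbers refer to the manuscript dated October 2006. A revised version appeared in {\em IEEE Trans. Inform. Theory}, 54(10), 2008.

\bibitem{NNC}
S.~H. Lim, Y.-H. Kim, A.~El Gamal and S.-Y. Chung.
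\newblock ``Noisy Network Coding''.
\newblock {\em IEEE Trans. Inform. Theory}, 57(5):3132--3152, 2011. arXiv:1002.3188.

\bibitem{YA}
M.~H. Yassaee and M.~R. Aref.
\newblock ``Slepian--Wolf Coding over Cooperative Relay Networks''.
\newblock {\em IEEE Trans. Inform. Theory}, 57(6), 2011.

\bibitem{WX}
X.~Wu and L.-L. Xie.
\newblock ``On the Optimal Compressions in the Compress-and-Forward Relay Schemes''.
\newblock arXiv:1009.5959, 2010.

\bibitem{HK}
J.~Hou and G.~Kramer.
\newblock ``Short Message Noisy Network Coding with a Decode-Forward Option''.
\newblock arXiv:1304.1692, 2013.

\bibitem{Ponniah}
J.~Ponniah.
\newblock ``Compress-Forward Schemes for General Networks''.
\newblock arXiv:2209.10017, 2022.

\bibitem{LC}
S.-H. Lee and S.-Y. Chung.
\newblock ``A Unified Approach for Network Information Theory''.
\newblock arXiv:1401.6023, 2014.

\bibitem{LL}
Y.~Liu and C.~T. Li.
\newblock ``One-Shot Coding over General Noisy Networks''.
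\newblock arXiv:2402.06021, 2024.

\bibitem{Tan}
V.~Y.~F. Tan.
\newblock ``On the Reliability Function of the Discrete Memoryless Relay Channel''.
\newblock arXiv:1304.3553, 2013.

\bibitem{ACLY}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li and R.~W. Yeung.
\newblock ``Network Information Flow''.
\newblock {\em IEEE Trans. Inform. Theory}, 46(4):1204--1216, 2000.

\bibitem{ADT}
A.~S. Avestimehr, S.~N. Diggavi and D.~N.~C. Tse.
\newblock ``Wireless Network Information Flow: A Deterministic Approach''.
\newblock {\em IEEE Trans. Inform. Theory}, 57(4):1872--1905, 2011. arXiv:0906.5394.

\bibitem{CK}
T.~M. Cover and Y.-H. Kim.
\newblock ``Capacity of a Class of Deterministic Relay Channels''.
\newblock arXiv:cs/0611053, 2006.

\bibitem{CDS}
C.~Chang, S.~Draper and A.~Sahai.
\newblock ``Lossless Coding for Distributed Streaming Sources''.
\newblock arXiv:cs/0610144, 2006.

\bibitem{Gallager}
R.~G. Gallager.
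\newblock ``A Simple Derivation of the Coding Theorem and Some Applications''.
\newblock {\em IEEE Trans. Inform. Theory}, 11(1):3--18, 1965.

\end{thebibliography}
\end{document}
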